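\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\F}{\mathbb{F}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\osupp}{osupp}

\title{Determinantal Sieving by Differentiation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  Let $P$ be a polynomial of degree $d$ over a field $\F$ of characteristic~2,
  and label its variables by the columns of a matrix $A$ with $k$ rows. Eiben,
  Koana and Wahlstr\"om showed that $O(d2^k)$ evaluations of $P$ suffice to
  detect a multilinear monomial whose labels form a basis of $\F^k$
  (\emph{basis sieving}), and also to detect a monomial whose variables of odd
  degree have labels that span $\F^k$ (\emph{odd sieving}).

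  We give one short proof of both theorems. Scale the columns of $A$ at random
  and differentiate $P$ once along each row. The value of this derivative at
  the origin is the basis sieve, and its value at a random point is the odd
  sieve. The test is correct because $\partial^2/\partial x^2=0$ in
  characteristic~2, and it is efficient because a difference quotient costs two
  evaluations. The proof needs no homogenization, no inclusion-exclusion lemma
  and no separate construction for odd sieving. It also gives slightly smaller
  error probabilities.
\end{abstract}

\section{Introduction} \label{sec:intro}

Many parameterized algorithms are \emph{algebraic}. They encode the candidate
solutions of a problem as the monomials of a polynomial $P$ that is too large to
write down but easy to evaluate. They then apply a \emph{sieve}, which combines
evaluations of $P$ so that only the monomials of true solutions remain, and they
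check at a random point whether anything is left.

The standard example is \textsc{$k$-Path}. The walks on $k$ vertices in a graph
are enumerated by an entry of a product of symbolic adjacency matrices, and the
paths are the walks whose monomials repeat no vertex variable. In
characteristic~2, such multilinear monomials of degree $k$ can be detected in
time $O^*(2^k)$, where $O^*$ hides polynomial
factors~\cite{Koutis08,Williams09,Bjorklund14,BHKK17}. The same bound holds when
the variables are coloured and each colour has a capacity~\cite{BKK16}.

\subsection{Determinantal sieving}

Eiben, Koana and Wahlstr\"om~\cite{EKW} extended these sieves to arbitrary
linear matroids. For a monomial $m$, let $\supp(m)$ index the variables that
occur in $m$, and let $\osupp(m)$ index those that occur to an odd power. We
reprove the two forms of their main result. In both statements,
$P(x_1,\ldots,x_n)$ is a polynomial of degree at most $d$ over a field $\F$ of
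characteristic~2, accessed only by evaluation, and $A\in\F^{k\times n}$. We take
$1\le k\le d$, since for $k>d$ the monomials sought cannot exist. Our
conventions on fields are those of~\cite{EKW}; see Section~\ref{sec:fields}.

\begin{theorem}[Basis sieving] \label{thm:basis}
  A randomized algorithm decides whether $P$ has a multilinear monomial $m$ of
  degree $k$ with $\det A[\cdot,\supp(m)]\ne0$. It makes $(d-k+1)2^k$
  evaluations of $P$ and $O^*(2^k)$ field operations, in polynomial space. It
  never accepts a no-instance, and it rejects a yes-instance with probability
  at most $k/|\F|$.
\end{theorem}

\begin{theorem}[Odd sieving] \label{thm:odd}
  With the same resources, a randomized algorithm decides whether $P$ has a
  monomial $m$ such that $A[\cdot,\osupp(m)]$ has rank $k$. It never accepts a
  no-instance, and it rejects a yes-instance with probability at most $d/|\F|$.
\end{theorem}

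The bounds stated in~\cite{EKW} are $O(d2^k)$ evaluations, with error
probabilities $2k/|\F|$ and $(d+k)/|\F|$ respectively. The extensions
in~\cite{EKW} that assign several columns to a variable follow as
Corollary~\ref{cor:groups}. We do not treat the separate results of that paper
on arithmetic circuits over other fields.

Our starting point is that \emph{differentiation is already a sieve}. In
characteristic~2, the operator $\partial_i=\partial/\partial x_i$ deletes
exactly the monomials in which $x_i$ has even degree. Applied twice, it deletes
everything. So a product of $k$ directional derivatives only ever
differentiates by $k$ distinct variables, and it keeps a monomial only if all of
these have odd degree in it. The weight of each choice of variables is a minor
of the matrix of directions.

\subsection{Comparison to related work}

The original proof~\cite[Section~3.1]{EKW} treats the two theorems separately.
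For basis sieving, it extracts the homogeneous part of degree $k$, substitutes
linear forms in auxiliary variables $y_1,\ldots,y_k$, and isolates
$y_1\cdots y_k$ by inclusion-exclusion. It then follows each monomial through
these steps and identifies its coefficient as a determinant, possibly with
repeated columns. For odd sieving, it makes a second substitution with $2n+k+1$
new variables. A binomial expansion and a sum over the divisors of each monomial
then show that even exponents do not contribute. The later extension to
delta-matroids~\cite{EKWdelta} also builds on interpolation and
inclusion-exclusion.

The algebra behind basis sieving is older. Abasi and Bshouty~\cite{AB14}, who
credit the lemma to Bshouty, use the fact that for $\deg P\le k$ the sum
$\sum_{J\subseteq[k]}P(\sum_{j\in J}v_j)$ turns multilinear monomials of degree
$k$ into determinants and deletes all others. This is Ryser's
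formula~\cite{Ryser63} in characteristic~2. Pratt~\cite{Pratt19} views
multilinear detection as applying a differential operator of order $k$ to a form
of degree $k$, and obtains the corresponding bound of $2^k-1$ evaluations in
characteristic~2. Brand and Pratt~\cite{BP21} use differential operators for
matroid problems. Elements that square to zero are the basis of the group
algebra method~\cite{Koutis08,Williams09} and of extensor-coding~\cite{BDH18}.

The present proof is closest to~\cite{AB14,Pratt19}. It departs from them by
differentiating a polynomial of arbitrary degree and keeping the result as a
polynomial in $x_1,\ldots,x_n$. This is what makes odd supports visible, and it
lets a single identity prove both theorems. We retain three ingredients
of~\cite{EKW}: univariate interpolation, the Schwartz--Zippel lemma, and the
absence of signs in a determinant in characteristic~2. All the other steps
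listed above are replaced by the definition of a derivative. If the recursion in
Lemma~\ref{lem:eval} is unrolled at the origin, Ryser's sum reappears, so for
basis sieving we simplify the analysis of essentially the known algorithm. For
odd sieving the algorithm becomes simpler too: it is the basis sieve moved to a
random point.

\paragraph{Structure of the paper.}
Section~\ref{sec:prel} fixes notation, Section~\ref{sec:sieving} contains the
whole proof, and Section~\ref{sec:conc} concludes.

\section{Preliminaries} \label{sec:prel}

Let $X=(x_1,\ldots,x_n)$. For $S\subseteq[n]=\{1,\ldots,n\}$, write
$X^S=\prod_{i\in S}x_i$, and similarly for other tuples of variables. The
submatrix of $A$ on the columns $S$ is $A[\cdot,S]$. We call $S$ a \emph{basis}
if $|S|=k$ and $\det A[\cdot,S]\ne0$. A polynomial \emph{has} a monomial if the
coefficient of that monomial is non-zero.

The operators $\partial_i$ are the usual formal partial derivatives, and they
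commute. We write $\partial_S=\prod_{i\in S}\partial_i$. The derivative along a
vector $v$ is $D_v=\sum_i v[i]\,\partial_i$.

We use two standard facts. A univariate polynomial of degree less than $e$ can
be recovered from its values at $e$ distinct points in $O(e^2)$ field operations
(Lagrange interpolation). A non-zero polynomial of degree at most $e$ vanishes
at a uniformly random point over $\F$ with probability at most $e/|\F|$ (the
Schwartz--Zippel lemma~\cite{Schwartz80,Zippel79}).

\subsection{Conventions on fields} \label{sec:fields}

As in~\cite[Section~2.3]{EKW}, we assume that $\F$ is finite and large enough
for interpolation, and otherwise evaluate $P$ over an extension field. For
Theorems~\ref{thm:basis} and~\ref{thm:odd} we need only $|\F|>d$, which the
original proof needs as well. Some such assumption is necessary, as evaluations
over $\F$ cannot tell $x$ from $x^{|\F|}$. Over an infinite field, the random
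choices are made in a finite subset, whose size replaces $|\F|$ in the error
bounds.

\section{Determinantal sieving} \label{sec:sieving}

Introduce variables $R=(r_1,\ldots,r_n)$, which the $\partial_i$ treat as
constants. Let $v_j=(A[j,1]\,r_1,\ldots,A[j,n]\,r_n)$ be the $j$-th row of $A$
after scaling the columns by $R$, and define
\[
  Q(X,R)=D_{v_1}\cdots D_{v_k}P .
\]
Each algorithm computes one value of $Q$ and accepts if that value is non-zero.
The first lemma says what $Q$ is, and the second says how to evaluate it.

\begin{lemma} \label{lem:identity}
  In characteristic~2, we have
  $\displaystyle Q=\sum_{S\text{ a basis}}\det A[\cdot,S]\cdot R^S\cdot\partial_SP$.
\end{lemma}
\begin{proof}
  Multiplying out gives
  \[
    D_{v_1}\cdots D_{v_k}
    =\sum_{f\colon[k]\to[n]}\ \prod_{j=1}^k A[j,f(j)]\,r_{f(j)}\,\partial_{f(j)} .
  \]
  Since $e(e-1)$ is even for every exponent $e$, we have $\partial_i^2=0$, so
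  only injective maps $f$ contribute. Those with image $S$ contribute
  $R^S\partial_S$ times $\sum_f\prod_jA[j,f(j)]$. This sum is
  $\det A[\cdot,S]$ because $-1=1$.
\end{proof}

\begin{lemma} \label{lem:eval}
  For $u,\rho\in\F^n$, the value $Q(u,\rho)$ can be computed in polynomial space
  with $e2^k$ evaluations of $P$ and $O(en2^k+e^2)$ field operations, where
  $e=d-k+1$.
\end{lemma}
\begin{proof}
  Set $R=\rho$, so that each $v_j$ lies in $\F^n$. Starting from
  $P_0(X,t)=P(X)$, form the difference quotients
  \begin{equation} \label{eq:quotient}
    P_j(X,t)=\frac{P_{j-1}(X+tv_j,\,t)-P_{j-1}(X,t)}{t},
    \qquad j=1,\ldots,k.
  \end{equation}
  The numerator is $t\,D_{v_j}P_{j-1}$ plus a multiple of $t^2$. So, by
  induction, $P_j$ is a polynomial of total degree at most $d-j$, and
  $P_j(X,0)=D_{v_j}\cdots D_{v_1}P$. The value we want is therefore $q(0)$,
  where $q(t)=P_k(u,t)$ has degree less than $e$.

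  For any non-zero $t\in\F$, formula~\eqref{eq:quotient} computes $q(t)$ by a
  binary recursion of depth $k$. Each of its $2^k$ leaves evaluates $P$ once,
  and each inner node takes $O(n)$ operations and space. Do this for $e$
  distinct non-zero values of $t$, and interpolate $q(0)$.
\end{proof}

\subsection{Sieving for bases}

\begin{proof}[Proof of Theorem~\ref{thm:basis}]
  The value $(\partial_SP)(0)$ is the coefficient of $X^S$ in $P$. By
  Lemma~\ref{lem:identity}, $Q(0,R)$ is thus a non-zero polynomial exactly when
  $P$ has the monomial $X^S$ for some basis $S$. It has degree at most $k$.
  Compute $Q(0,\rho)$ for a random $\rho\in\F^n$ by Lemma~\ref{lem:eval}, and
  apply the Schwartz--Zippel lemma.
\end{proof}

When $d=k$, the algorithm makes just $2^k$ evaluations and $O(n2^k)$ field
operations. This includes the sharper running time given in~\cite{EKW} for
homogeneous $P$.

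\subsection{Sieving for spanning sets}

\begin{proof}[Proof of Theorem~\ref{thm:odd}]
  For a monomial $m$, the derivative $\partial_Sm$ is $m/X^S$ if
  $S\subseteq\osupp(m)$, and zero otherwise. Distinct monomials have distinct
  quotients, so
  \begin{equation} \label{eq:odd}
    \partial_SP\ne0
    \quad\Longleftrightarrow\quad
    S\subseteq\osupp(m)\text{ for some monomial $m$ of $P$}.
  \end{equation}
  The terms in Lemma~\ref{lem:identity} carry distinct monomials $R^S$. Hence
  $Q\ne0$ exactly when some $\osupp(m)$ contains a basis, that is, when some
  $A[\cdot,\osupp(m)]$ has rank $k$. The degree of $Q$ is at most $k+(d-k)=d$.
  Compute $Q(u,\rho)$ for independent random $u,\rho\in\F^n$ by
  Lemma~\ref{lem:eval}, and apply the Schwartz--Zippel lemma.
\end{proof}

\subsection{Several columns per variable}

Both theorems are now proved. Some applications in~\cite{EKW} give each variable
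a set of columns. We recover these versions by replacing a variable with a
product, as is done there for basis sieving. Here $k$ may exceed $d$, and the
convention of Section~\ref{sec:fields} is applied with $d|V|$ in place of $d$.

\begin{corollary} \label{cor:groups}
  Let $A\in\F^{k\times V}$, let $\Gamma_1,\ldots,\Gamma_n\subseteq V$ be pairwise
  disjoint, and write $\Gamma_S=\bigcup_{i\in S}\Gamma_i$. Each of the following
  can be tested with $O^*(2^k)$ evaluations and field operations, in polynomial
  space and without false positives.
  \begin{enumerate}
  \item If no $\Gamma_i$ is empty: whether $P$ has a monomial $X^S$ such that
    $\Gamma_S$ is a basis. The error probability is at most $k/|\F|$.
  \item Whether $\Gamma_S$ is a basis for some monomial $m$ of $P$ and some
    $S\subseteq\osupp(m)$. The error probability is at most $(d+k)/|\F|$.
  \end{enumerate}
\end{corollary}
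\begin{proof}
  Let $I=\{i\mid\Gamma_i\ne\emptyset\}$. It suffices to consider sets
  $S\subseteq I$. For $u\in\F^n$ and new variables $W=(w_1,\ldots,w_n)$, the
  coefficient of $W^S$ in $P(u+W)$ is $(\partial_SP)(u)$. Take variables
  $Z=(z_v)_{v\in V}$, and obtain $G_u(Z)$ from $P(u+W)$ by setting
  $w_i=Z^{\Gamma_i}$ for $i\in I$ and $w_i=0$ otherwise. By disjointness, this
  sends distinct monomials in $(w_i)_{i\in I}$ to distinct monomials in $Z$, and
  only multilinear ones to multilinear ones. So the multilinear part of $G_u$ is
  $\sum_{S\subseteq I}(\partial_SP)(u)\,Z^{\Gamma_S}$. Theorem~\ref{thm:basis},
  applied to $G_u$ with degree bound $d|V|$, therefore tests whether
  $(\partial_SP)(u)\ne0$ for some $S$ such that $\Gamma_S$ is a basis.

  For the first item, take $u=0$. For the second, take $u$ at random and
  use~\eqref{eq:odd}. In a no-instance, $\partial_SP=0$ whenever $\Gamma_S$ is a
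  basis. In a yes-instance, one such derivative is non-zero, and it vanishes at
  $u$ with probability at most $d/|\F|$.
\end{proof}

\section{Conclusions} \label{sec:conc}

Basis sieving and odd sieving test the same $k$-th derivative of $P$, at the
origin and at a random point. This also shows where the hypothesis on the field
enters. Evaluating the derivative, as in Lemma~\ref{lem:eval}, works in every
characteristic. Characteristic~2 is needed only to interpret the value: a
derivative detects odd exponents, a repeated derivative vanishes, and a
determinant has no signs.

\end{document}
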